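# Change of base of every degree in Bailey pairs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bressoud, Ismail and Stanton found quadratic and cubic base-changing Bailey lemmas. Berkovich and Warnaar found quadratic, cubic and quartic transformations of $q$-binomial coefficients that preserve positivity. We extend both results to every degree. For the second family we determine the exact range of integer parameters in which positivity holds. As an application we prove new cases of Bressoud's generalized Borwein conjecture, for every $K$ divisible by 3.

## 1. Known and new results

Write $(x)_n=(x;q)_n=\prod_{i=0}^{n-1}(1-xq^i)$ and $[m]_x=1+x+\dots+x^{m-1}$, and put $1/(q)_n=0$ for $n<0$. The sequences $(\alpha_n,\beta_n)$ form a *Bailey pair relative to* $(a,q)$ if
$$\beta_n=\sum_{r=0}^n\frac{\alpha_r}{(q)_{n-r}(aq)_{n+r}}\qquad(n\ge0).$$
Let $\langle L,j\rangle_q={L\brack (L-j)/2}_q$. This is zero unless $|j|\le L$ and $j\equiv L\pmod 2$.

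### Previous results

Bressoud, Ismail and Stanton [BIS, Theorems 2.1–2.5] transform Bailey pairs between the bases $q$ and $q^2$, with one free parameter, and between $q$ and $q^3$, with none. Jouhet [J] gave a bilateral extension.

Berkovich and Warnaar [BW] found further quadratic, cubic and quartic Bailey lemmas. They rest on identities of the form
$$q^{m\gamma j^2/4}\langle L,mj\rangle_q=\sum_{r\ge0}q^{m\gamma r^2/4}F_{L,r}(q)\,\langle r,j\rangle_{q^{m\kappa}}\qquad(j\in\mathbb Z),\tag{1}$$
in which $F_{L,r}$ is a product with nonnegative coefficients. Their cases are
$$(m,\kappa,\gamma)=(2,1,0),\ (2,1,1),\ (2,2,0),\ (3,1,1),\ (2,1,\tfrac12).$$
Recent work on Bressoud's conjecture [Be, BD1, BD2] uses these, together with quadratic transformations that keep the base fixed [W2, Be].

For general bases, particular Bailey pairs are known. Examples are Sills's multiparameter pairs [S] and the Hall–Littlewood pairs of Kanade, Russell, Tsuchioka and Warnaar [KRTW]. Also, matrix inversion writes the kernel of any change of base as an alternating sum. The content of a base-changing lemma lies in evaluating that sum or proving it positive. I know of no such lemma for a prime degree greater than 3.

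### New results

1. **Theorem 1** changes the base between $q$ and $q^m$, in both directions, for every $m\ge2$. It has $m-1$ free parameters besides $a$. The kernel is evaluated as a product of explicit $(m-1)\times(m-1)$ matrices. All five main theorems of [BIS] are special cases.
2. **Theorem 2** gives a subtraction-free kernel for the basic case $\alpha'_r=\alpha_r$, for every $m$.
3. **Proposition 3** shows that, for Gaussian multipliers, scalar product kernels occur only in the cases found in [BIS].
4. **Theorem 4** shows that, for integers $m,\kappa\ge1$ and $\gamma$, the transformation (1) preserves positivity **if and only if** $0\le\gamma\le m-\kappa$. The paper [BW] covers four of these triples. Its half-integer case is not part of our theorem.
5. **Theorem 6** proves Bressoud's conjecture for $3\mid K$, $3\mid\alpha+\beta$ and $\alpha\in\frac13\mathbb Z\setminus\mathbb Z$, on the central two thirds of each of its two parameter ranges.

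## 2. Bailey lemmas of degree $m$

Fix $m\ge2$. Put $t=q^m$ and
$$p(y)=p_0+p_1y+\dots+p_{m-1}y^{m-1},\qquad p^{(k)}(y)=p(q^{-k}y).$$
We treat $a,b,q,p_i$ as indeterminates. They may be specialized whenever no denominator vanishes. Define
$$\mu_r(a)=\prod_{j=0}^{r-1}\frac{p(q^{-j})}{p(aq^{j+1})},\qquad \varepsilon_r(a)=q^{(m-1)r}\frac{[m]_a}{[m]_{aq^{2r}}}.$$
For example, $p=\prod_{i=1}^{m-1}(1+y/B_i)$ gives
$$\mu_r(a)=\prod_{i=1}^{m-1}\frac{(-B_i)_r}{(-aq/B_i)_r}B_i^{-r}q^{-\binom r2},$$
and $p=y^e$ gives $\mu_r(a)=(a^rq^{r^2})^{-e}$.

For a polynomial $f(y)$, define the polynomial $\partial f(X)$ by
$$\partial f(y+b/y)=\frac{f(y)-f(b/y)}{y-b/y}.$$
Thus $\partial1=0$, $\partial y=1$ and $\partial y^{i+1}=X\,\partial y^i-b\,\partial y^{i-1}$. Put
$$X_n=q^{-n}+bq^n,\qquad \Omega_n(y)=(1-q^ny)p(y)+y^m(1-bq^n/y)p(b/y),$$
$$\omega_n=\partial\Omega_n,\qquad h_n=-\partial\big((1-q^ny)p(y)\big).$$
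Both $\omega_n$ and $h_n$ have degree at most $m-1$. Setting $y=q^{-n}$ gives
$$\omega_n(X_n)=q^{-(m-1)n}(1-t^n)\,p(bq^n),\qquad h_n(X_n)=q^np(bq^n).\tag{2}$$

Define a linear operator by
$$(T_ng)(X)=q^{(m-2)n}\,\frac{\omega_n(X_n)g(X)-g(X_n)\omega_n(X)}{X_n-X}.$$
It sends polynomials of degree at most $m-1$ to polynomials of degree at most $m-2$. On the latter space it is an $(m-1)\times(m-1)$ matrix. Finally, put
$$Q_n(b,q;p)=(T_1\cdots T_n1)\big|_{X=1+b},\qquad R_n(b,q;p)=\frac{(T_1\cdots T_nh_n)|_{X=1+b}}{p(bq^n)}.$$
Then $Q_0=R_0=1$. Both $Q_n$ and $R_n$ lie in $\mathbb Z[b,q^{\pm1},p_0,\dots,p_{m-1}]$, because (2) shows that $p(bq^n)$ divides $T_nh_n$.

**Theorem 1.** Write $\mu_r=\mu_r(a)$, $\varepsilon_r=\varepsilon_r(a)$ and
$$E_{n,k}=\frac{(a^mt;t)_{2k}\;\mu_k}{(aq)_{2k}\,(t;t)_{n-k}\prod_{j=k+1}^np(aq^j)}.$$
If $(\alpha_n,\beta_n)$ is a Bailey pair relative to $(a^m,q^m)$, then each of the following is a Bailey pair relative to $(a,q)$:
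$$\alpha'_r=\mu_r\alpha_r,\qquad \beta'_n=\sum_{k=0}^nE_{n,k}\,R_{n-k}(aq^{2k+1},q;p^{(k)})\,\beta_k;\tag{i}$$
$$\alpha'_r=\varepsilon_r\mu_r\alpha_r,\qquad \beta'_n=\sum_{k=0}^n\varepsilon_kE_{n,k}\,Q_{n-k}(aq^{2k},q;p^{(k)})\,\beta_k.\tag{ii}$$
If $(\alpha_n,\beta_n)$ is a Bailey pair relative to $(a,q)$, then the following is a Bailey pair relative to $(a^m,q^m)$:
$$\alpha'_r=\frac{\alpha_r}{\mu_r},\qquad \beta'_n=\frac{(aq)_{2n}}{(a^mt;t)_{2n}}\sum_{k=0}^n\frac{q^{k-n}\,Q_{n-k}(aq^{2n},q^{-1};p^{(n-1)})}{\mu_k\,(t^{-1};t^{-1})_{n-k}\prod_{j=k}^{n-1}p(q^{-j})}\,\beta_k.\tag{iii}$$

**Proof.** *Step 1: a linear functional.* Put
$$u_j=(-1)^jt^{\binom{j+1}2}\frac{(b^m;t)_j}{(t;t)_j},\qquad w_j=u_j\,\mu_j(b),\qquad \lambda_n(g)=\sum_{j=0}^n\frac{w_j\,(q^{-j}-bq^j)\,g(X_j)}{(q)_{n-j}(b)_{n+j+1}}.$$
Since $q^n(X_n-X_j)=(1-q^{n-j})(1-bq^{n+j})$, we have
$$\lambda_0(g)=g(1+b),\qquad\lambda_n\big(q^n(X_n-X)g\big)=\lambda_{n-1}(g)\quad(n\ge1).\tag{3}$$
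We claim that
$$\lambda_n(\omega_n)=0.\tag{4}$$
Let
$$e_j=\frac{w_j(t^{-j}-1)p(bq^j)}{(q)_{n-j}(b)_{n+j}},$$
so that $e_0=e_{n+1}=0$. With $y=q^{-j}$ and $z=bq^j=b/y$, we have
$$\frac{w_{j+1}}{w_j}=\frac{(z^m-1)\,p(y)}{(t^{-j-1}-1)\,p(bq^{j+1})}.$$
Therefore
$$e_j-e_{j+1}=\frac{w_j\big[(y^m-1)(1-q^nz)p(z)-(z^m-1)(1-q^ny)p(y)\big]}{(q)_{n-j}(b)_{n+j+1}}.$$
The bracket equals $\Omega_n(y)-\Omega_n(z)=(y-z)\omega_n(X_j)$. Summing over $0\le j\le n$ proves (4).

By (2), (3) and (4), $\lambda_{n-1}(T_ng)=(1-t^n)p(bq^n)\lambda_n(g)$. Hence
$$\lambda_n(g)=\frac{(T_1\cdots T_ng)|_{X=1+b}}{(t;t)_n\prod_{j=1}^np(bq^j)}.\tag{5}$$

*Step 2: three summations.* Let
$$U_j(a,q)=(-1)^jq^{\binom j2}\frac{(1-aq^{2j})(a)_j}{(1-a)(q)_j}.$$
The case $g=1$ of (5) reads, term by term,
$$\sum_{j=0}^n\frac{U_j(b^m,t)\,\varepsilon_j(b)\mu_j(b)}{(q)_{n-j}(bq)_{n+j}}=\frac{Q_n(b,q;p)}{(t;t)_n\prod_{j=1}^np(bq^j)}.\tag{6}$$

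Next take $b=aq$. Then $U_j(a^m,t)=u_j-u_{j-1}$, where $u_{-1}=0$. Also
$$\mu_j(a)=\mu_j(b)\frac{p(bq^j)}{p(b)},\qquad\mu_{j+1}(a)=\mu_j(b)\frac{p(q^{-j})}{p(b)}.$$
Summation by parts, followed by (5), gives
$$\begin{aligned}\sum_{j=0}^n\frac{U_j(a^m,t)\mu_j(a)}{(q)_{n-j}(aq)_{n+j}}&=\sum_{j=0}^n\frac{w_j\big[(1-bq^{n+j})p(bq^j)-(1-q^{n-j})p(q^{-j})\big]}{p(b)\,(q)_{n-j}(b)_{n+j+1}}\\&=\frac{\lambda_n(h_n)}{p(b)}=\frac{R_n(aq,q;p)}{(t;t)_n\prod_{j=1}^np(aq^j)}.\end{aligned}\tag{7}$$

Finally, replace $(b,q,p)$ in (6) by $(aq^{2n},q^{-1},p^{(n-1)})$. In the term with index $i=n-j$, the factors become
$$U_i(b^m,t)\varepsilon_i(b)\ \mapsto\ \frac{q^{n-j}(1-aq^{2j})(a^mt;t)_{2n}}{(1-aq^{2n})(t;t)_{n-j}(a^mt;t)_{n+j}},\qquad \mu_i(b)\ \mapsto\ \frac{\mu_n(a)}{\mu_j(a)},$$
$$(q)_{n-i}(bq)_{n+i}\ \mapsto\ (-1)^jq^{-\binom{j+1}2}\frac{(q)_j(a)_{2n}}{(a)_j}.$$
The product $\prod_{j=1}^np(bq^j)$ becomes $\prod_{j=1}^np(aq^j)$. Dividing by $q^n\mu_n(a)(a^mt;t)_{2n}/(aq)_{2n}$ yields
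$$\sum_{j=0}^n\frac{U_j(a,q)/\mu_j(a)}{(t;t)_{n-j}(a^mt;t)_{n+j}}=\frac{(aq)_{2n}}{(a^mt;t)_{2n}}\cdot\frac{q^{-n}Q_n(aq^{2n},q^{-1};p^{(n-1)})}{(t^{-1};t^{-1})_n\prod_{j=0}^{n-1}p(q^{-j})}.\tag{8}$$

*Step 3: inversion.* The standard Bailey inversion [A] says that a pair relative to $(a,q)$ satisfies
$$\alpha_r=\sum_{k=0}^r(aq)_{2k}\,U_{r-k}(aq^{2k},q)\,\beta_k.$$
For (i), use this with parameters $(a^m,t)$. The coefficient of $\beta_k$ in $\sum_r\alpha'_r/((q)_{n-r}(aq)_{n+r})$ is then
$$\frac{(a^mt;t)_{2k}\,\mu_k}{(aq)_{2k}}\sum_{j=0}^{n-k}\frac{U_j(a^mt^{2k},t)\;\mu_{k+j}/\mu_k}{(q)_{n-k-j}(aq^{2k+1})_{n-k+j}}.$$
The ratio $\mu_{k+j}/\mu_k$ is $\mu_j$ with $(a,p)$ replaced by $(aq^{2k},p^{(k)})$. So (7) evaluates the sum and proves (i).

Since $\varepsilon_{k+j}(a)=\varepsilon_k(a)\varepsilon_j(aq^{2k})$, the same computation with (6) proves (ii). Interchanging the two bases and using (8) proves (iii). ∎

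**The theorems of [BIS].** For $m=2$ and $p=1+y/B$, we have $\omega_n=(1-q^n/B)X+(1+b)(1/B-q^n)$. Hence
$$Q_n=(q/B)_n,\qquad R_n=(1/B)_n\frac{1-Bq^n}{1-B}.$$
Parts (i) and (ii) become Theorems 2.1 and 2.5 of [BIS]. Part (iii) becomes Theorem 2.2 after the substitution $(a,q,B)\mapsto(a^2,q^2,a^2q/B)$.

For $m=3$ and $p=y$, we have $\omega_n=(b-q^n)X+1-b^2q^n$. Hence
$$Q_n=\prod_{j=1}^nq^j(b-q^j),\qquad R_n=(bq^{2n}-1)Q_{n-1}\quad(n\ge1).$$
Parts (iii) and (i) become Theorems 2.3 and 2.4.

## 3. A positive kernel, and the absence of further products

For $1\le x\le m-1$, define polynomials in $b,q$ with nonnegative integer coefficients by $V_{0,x}=[x]_b$ and
$$V_{n,x}(b,q)=\sum_{i=1}^x\sum_{z=1}^{m-1}(bq^n)^{x-i}\,q^{n\cdot\overline{z-i}}\;V_{n-1,z}(b,q).$$
Here $\overline{s}\in\{0,\dots,m-1\}$ is the residue of $s$ modulo $m$.

**Theorem 2.** If $(\alpha_n,\beta_n)$ is a Bailey pair relative to $(a^m,q^m)$, then $(\alpha_n,\beta'_n)$ is a Bailey pair relative to $(a,q)$, where
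$$\beta'_n=\sum_{k=0}^n\Big(\prod_{i=1}^{2k}[m]_{aq^i}\Big)\frac{q^{n-k}\,V_{n-k,1}(aq^{2k+1},q)}{(q^m;q^m)_{n-k}}\,\beta_k.$$
In particular, the kernel has nonnegative coefficients in $a$ and $q$.

For $m=2$ we have $V_{n,1}=1$, and this is formula (D1) of [BIS].

**Proof.** Take $p=1$ in Theorem 1(i). Then $h_n=q^n$, so $R_n=q^n(t;t)_n\lambda_n(1)$ by (5). Put $W_{n,x}=\lambda_n(\partial y^x)$. It suffices to prove
$$(t;t)_nW_{n,x}=V_{n,x}\qquad(1\le x\le m-1).\tag{9}$$
This is clear for $n=0$. For $n\ge1$, put $D_x=W_{n,x}-bq^nW_{n,x-1}$ for $1\le x\le m$. Equation (3) with $g=\partial y^x$, and equation (4), say that
$$D_x-q^nD_{x+1}=W_{n-1,x}\quad(1\le x<m),\qquad D_m-q^nD_1=0.$$
This cyclic system has the solution
$$(1-t^n)D_i=\sum_{z=1}^{m-1}q^{n\cdot\overline{z-i}}\,W_{n-1,z}.$$
Since $W_{n,0}=0$, we have $W_{n,x}=\sum_{i=1}^x(bq^n)^{x-i}D_i$. Now (9) follows by induction. ∎

Call an expression a *product* if it is a quotient of finite products of monomials and binomials in rational powers of $a$ and $q$, with complex coefficients.

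**Proposition 3.** Let $m\ge2$ and $e\in\mathbb Q$. Let $\beta'_n=\sum_kH_{n,k}\beta_k$ be the transformation of Bailey pairs from $(a^m,q^m)$ to $(a,q)$ defined by $\alpha'_r=(a^rq^{r^2})^{-e}\alpha_r$. If $H_{1,0}$ is a product, then
$$(m,e)\in\{(2,0),\ (2,1),\ (2,\tfrac12),\ (3,1)\}.$$
These are (D1), (D2), (D3) and (T2) of [BIS].

**Proof.** Apply the transformation to the pair $\alpha_r=U_r(a^m,t)$, $\beta_n=\delta_{n,0}$. With $\phi(z)=z^{-e}[m]_z$, this gives
$$H_{1,0}=\frac{q^e\big(\phi(q)-\phi(aq^2)\big)}{(1-t)(1-aq)}.$$
Suppose this is a product. Put $q=u^D$ and $aq^2=v^D$, with $D$ a positive integer that makes all exponents integral. Let $\Phi(u)=\sum_{i=0}^{m-1}u^{D(i-e)}$. Up to units, every irreducible factor of $\Phi(u)-\Phi(v)$ in $\mathbb C[u^{\pm1},v^{\pm1}]$ then has the form $u^iv^j-c$, with $\gcd(i,j)=1$ and $c\ne0$.

Such a factor gives an identity $\Phi(c_1w^j)=\Phi(c_2w^{-i})$ with $c_1c_2\neq0$. Comparing the spread of the exponents of $w$ gives $|i|=|j|=1$. So the factor is $v-cu$ or $uv-c$, and the second type requires $e=(m-1)/2$.

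In either case, comparing coefficients gives $c^D=c^{De}=1$. This leaves $D/D_0$ values of $c$, where $D_0$ is the denominator of $e$. Each factor is simple, because $\Phi'(u)$ does not vanish identically on its zero set.

Each factor contributes 1 to the spread of the exponents of $u$ in $\Phi(u)-\Phi(v)$. That spread is $D\max(m-1,e,m-1-e)$. Hence either $\max(m-1,e,m-1-e)\le1/D_0$, or else $e=(m-1)/2$ and $m-1\le2/D_0$. Only the four listed pairs remain. ∎

## 4. Positivity-preserving transformations of every degree

**Theorem 4.** Let $m,\kappa\ge1$ and $\gamma$ be integers. For each $L\ge0$ there are unique $F_{L,r}\in\mathbb Z[q^{\pm1}]$, zero for $mr>L$, that satisfy (1). All the $F_{L,r}$ have nonnegative coefficients if and only if
$$0\le\gamma\le m-\kappa.$$
In that case they are polynomials in $q$.

We work over $\mathbb Z[q^{\pm1/4}]$. A linear combination is called *positive* if its coefficients lie in $\mathbb Z_{\ge0}[q^{\pm1/4}]$. For $L\ge1$ the $q$-Pascal rules read
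$$\begin{aligned}\langle L,j\rangle_q&=\langle L-1,j-1\rangle_q+q^{(L+j)/2}\langle L-1,j+1\rangle_q\\&=\langle L-1,j+1\rangle_q+q^{(L-j)/2}\langle L-1,j-1\rangle_q.\end{aligned}\tag{10}$$

The first lemma uses these recurrences in the spirit of the theory of hook differences [ABBBFV]. The second lemma lets us extract the kernel from the resulting expansion.

**Lemma A.** Let $f_L(x,y)$ be elements of a $\mathbb Z[q^{\pm1/4}]$-module, where $L\ge0$ and $x,y$ run through one coset of $\mathbb Z$ in $\mathbb Q$. Suppose that for $L\ge1$, with $d=y-x$,
$$\begin{aligned}f_L(x,y)&=f_{L-1}(x,y+1)+q^{(L-d)/2}f_{L-1}(x+1,y)\\&=f_{L-1}(x,y-1)+q^{(L+d)/2}f_{L-1}(x-1,y).\end{aligned}\tag{11}$$
Let $\Pi=[x_0,x_1]\times[y_0,y_1]$ be a lattice rectangle with $x_0<x_1$ and $y_0<y_1$. Call $(x_0,y_1)$ and $(x_1,y_0)$ its *exits*. Then at every other point of $\Pi$, the value $f_L(x,y)$ is a positive combination of values of $f_{L'}$ at the exits, with $L'<L$, and values of $f_0$ at points of $\Pi$ that are not exits.

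**Proof.** A point of $\Pi$ that is not an exit satisfies either $x<x_1$ and $y<y_1$, or $x>x_0$ and $y>y_0$. So one of the two rules in (11) stays inside $\Pi$. Apply that rule and use induction on $L$. ∎

**Lemma B.** Let $\tau$ be a power of $q$. Let $u,v$ be even, finitely supported functions on $\mathbb Z$, and let $C$ be a constant. If
$$C\delta_{j,0}+u(j-1)+\tau^{j/2}v(j+1)=0\quad\text{for all }j,$$
then $u=v=0$ and $C=0$.

**Proof.** If $u,v$ are not both zero, take the largest $n\ge0$ with $(u(n),v(n))\ne(0,0)$. The equation at $j=n+1$ gives $u(n)=0$. The equation at $j=-n-1$ gives $v(n)=v(-n)=0$. This is a contradiction. So $u=v=0$, and then $C=0$. ∎

**Proof of Theorem 4.** Put
$$\tau=q^{m\kappa},\qquad\psi_r(j)=\langle r,j\rangle_\tau,\qquad g_L(j)=q^{m\gamma j^2/4}\langle L,mj\rangle_q.$$

*Existence and uniqueness.* These functions are even. Moreover $\psi_r(r)=1$, and $\psi_r(j)=0$ unless $r\ge|j|$ and $r\equiv j\pmod2$. After division by $q^{m\gamma j^2/4}$, the equations (1) for $0\le j\le L/m$ therefore form a unitriangular system over $\mathbb Z[q^{\pm1}]$. The system is over $\mathbb Z[q]$ if $\gamma\ge0$. The equations for $j>L/m$ are trivial.

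*Necessity.* For $L=2m$, the equations at $j=2$ and $j=0$ give $F_{2m,2}=1$ and
$$F_{2m,0}={2m\brack m}_q-q^{m\gamma}-q^{m(\gamma+\kappa)}.$$
The Gaussian polynomial contains only the exponents $0,\dots,m^2$. So nonnegativity forces $\gamma\ge0$ and $\gamma+\kappa\le m$.

*Sufficiency.* Assume $0\le\gamma\le m-\kappa$. For integers $x,y$ and $d=y-x$, let $f_L(x,y)$ be the function
$$j\mapsto q^{m(\gamma j^2+2xj)/4}\langle L,mj-d\rangle_q.$$
By (10), these functions satisfy (11). Also $f_L(0,0)=g_L$. Take
$$\Pi=[-\gamma,\ \gamma+\kappa]\times[\gamma+\kappa-m,\ m-\gamma].$$
This rectangle contains $(0,0)$, and both its sides have length at least $\kappa$. Its exits have $d=m$ and $d=-m$. At the exits, $f_L$ is respectively
$$j\mapsto q^{-m\gamma/4}g_L(j-1)\qquad\text{and}\qquad j\mapsto q^{-m\gamma/4}\tau^{j/2}g_L(j+1).$$
All other points of $\Pi$ have $|d|<m$. There $f_0$ is $\delta_{j,0}$ if $d=0$, and is zero otherwise. Lemma A at the point $(0,0)$ now gives
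$$g_L(j)=C_L\delta_{j,0}+\sum_{L'<L}A_{L,L'}\,g_{L'}(j-1)+\tau^{j/2}\sum_{L'<L}B_{L,L'}\,g_{L'}(j+1),\tag{12}$$
where $C_L$, $A_{L,L'}$ and $B_{L,L'}$ have nonnegative coefficients and do not depend on $j$.

On the other hand, (1) says that $g_L=\sum_rP_{L,r}\psi_r$, where $P_{L,r}=q^{m\gamma r^2/4}F_{L,r}$. The first rule of (10), in base $\tau$, turns this into
$$g_L(j)=P_{L,0}\delta_{j,0}+\sum_{r\ge1}P_{L,r}\psi_{r-1}(j-1)+\tau^{j/2}\sum_{r\ge1}\tau^{r/2}P_{L,r}\psi_{r-1}(j+1).\tag{13}$$
By Lemma B, the three parts of (12) equal the corresponding parts of (13). In particular, $P_{L,0}=C_L$ and
$$\sum_{r\ge1}P_{L,r}\psi_{r-1}=\sum_{L'<L}A_{L,L'}\,g_{L'}.$$
The $\psi_r$ are linearly independent, so
$$P_{L,r}=\sum_{L'<L}A_{L,L'}\,P_{L',r-1}\qquad(r\ge1).$$
Iterating gives
$$q^{m\gamma r^2/4}F_{L,r}=\sum_{L=L_0>L_1>\dots>L_r\ge0}A_{L_0,L_1}A_{L_1,L_2}\cdots A_{L_{r-1},L_r}\,C_{L_r},$$
which has nonnegative coefficients. ∎

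In terms of Bailey pairs, (1) reads as follows.

**Corollary 5.** Let $a=q^{m\ell}$ with $\ell\in\mathbb Z_{\ge0}$, and let $\tau=q^{m\kappa}$. Let $(\alpha_n,\beta_n)$ be a Bailey pair relative to $(a^\kappa,\tau)$. Put $\alpha'_{mr}=a^{\gamma r}q^{m\gamma r^2}\alpha_r$, put $\alpha'_n=0$ if $m\nmid n$, and put
$$\beta'_n=\frac1{(aq)_{2n}}\sum_{0\le k\le n/m}a^{\gamma k}q^{m\gamma k^2}F_{2n+m\ell,\,2k+\ell}(q)\,(a^\kappa\tau;\tau)_{2k}\,\beta_k.$$
Then $(\alpha'_n,\beta'_n)$ is a Bailey pair relative to $(a,q)$. If $0\le\gamma\le m-\kappa$ and every $(a^\kappa\tau;\tau)_{2k}\beta_k$ has nonnegative coefficients, then so does every $(aq)_{2n}\beta'_n$.

**Proof.** We have
$$\langle2n+m\ell,\,m(2i+\ell)\rangle_q=\frac{(aq)_{2n}}{(q)_{n-mi}(aq)_{n+mi}},\qquad\langle2k+\ell,\,2i+\ell\rangle_\tau=\frac{(a^\kappa\tau;\tau)_{2k}}{(\tau;\tau)_{k-i}(a^\kappa\tau;\tau)_{k+i}}.$$
Take $L=2n+m\ell$ and $j=2i+\ell$ in (1). Multiply by $q^{-m\gamma\ell^2/4}\alpha_i$ and sum over $i\ge0$. The last assertion follows from Theorem 4. ∎

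## 5. Bressoud's conjecture

In this section $\alpha,\beta$ are rational numbers, and $G\ge0$ means that $G$ has nonnegative coefficients. For integers $N,M\ge0$ and $K\ge1$, with $\alpha K,\beta K\in\mathbb Z$, let
$$G(N,M;\alpha,\beta,K)=\sum_{h\in\mathbb Z}(-1)^hq^{Kh((\alpha+\beta)h+\alpha-\beta)/2}{N+M\brack N-Kh}_q.$$
Bressoud [Br] conjectured that $G\ge0$ if $1\le\alpha+\beta\le2K-1$ (strictly when $K=2$), $\alpha,\beta\ge0$, and $\beta-K\le N-M\le K-\alpha$. The last two conditions are equivalent to
$$|\alpha-\beta|\le\alpha+\beta,\qquad|\alpha-\beta+2(N-M)|\le2K-\alpha-\beta.$$

The case of integers $\alpha,\beta$ is proved in [ABBBFV]. Several fractional families are proved in [W1, W2, BW, Be, BD1, BD2]. Wang [Wa] proved the original Borwein conjecture. We use the following part of his theorem, in the form recorded in the introduction of [Be]:
$$G(n-1,n+1;\,2+\theta,\,1-\theta,\,3)\ge0\qquad\big(n\ge1,\ \theta\in\{\tfrac13,\tfrac23\}\big).\tag{14}$$

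**Theorem 6.** Let $K$ and $\alpha+\beta$ be positive multiples of 3 with $\alpha+\beta<2K$, and let $\alpha\in\frac13\mathbb Z\setminus\mathbb Z$. If
$$|\alpha-\beta|\le\tfrac23(\alpha+\beta)+1\qquad\text{and}\qquad|\alpha-\beta+2(N-M)|\le\tfrac23(2K-\alpha-\beta)+1,$$
then $G(N,M;\alpha,\beta,K)\ge0$.

For example, $G(n,n;\frac43,\frac53,3m)\ge0$ for all $m$ and $n$. The case $m=1$ is the first Borwein polynomial. The earlier positivity-preserving transformations cited in §1 multiply $K$ by 2 or 3. Applied to (14), they do not reach $K=15$, for instance.

**Proof.** For $L\ge0$ and $d\in\mathbb Z$, put
$$G_L(d;\alpha,\beta,K;q)=\sum_h(-1)^hq^{Kh((\alpha+\beta)h+\alpha-\beta)/2}\langle L,2Kh-d\rangle_q.$$
This equals $G(N,M;\alpha,\beta,K)$ when $L=N+M$ and $d=N-M$.

Set $j=2Kh-d$ in (1), multiply by $(-1)^hq^{m\kappa Kh((\alpha+\beta)h+\alpha-\beta)/2}$, and sum over $h$. This gives the general identity
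$$\begin{aligned}&q^{m\gamma d^2/4}\,G_L\big(md;\ \kappa\alpha+\gamma(K-d),\ \kappa\beta+\gamma(K+d),\ mK;\ q\big)\\&\qquad=\sum_rq^{m\gamma r^2/4}F_{L,r}(q)\,G_r(d;\alpha,\beta,K;q^{m\kappa}).\end{aligned}\tag{15}$$

Now take the parameters of the theorem. Write $K=3m$ and $\alpha+\beta=3s$, so that $1\le s\le2m-1$. Choose $\kappa\in\{1,2\}$ with $\kappa\equiv s\pmod2$, and put $\gamma=(s-\kappa)/2$. Then $0\le\gamma\le m-\kappa$. Choose $\theta\in\{\frac13,\frac23\}$ with $\kappa\theta\equiv\alpha\pmod1$, and put $x_0=\gamma+\kappa\theta$.

The substitution $h\mapsto-h$ shows that $G_r(d;\alpha,\beta,K;q)=G_r(-d;\beta,\alpha,K;q)$. So (14), for both values of its parameter, gives
$$G_r(2;\theta,3-\theta,3;q)\ge0,\qquad G_r(-2;2+\theta,1-\theta,3;q)\ge0$$
for all $r$. (Both vanish when $r=0$ or $r$ is odd.)

For $x,y\in x_0+\mathbb Z$, define $f_L(x,y)=G_L(y-x;\,x,\,3s-x,\,3m;\,q)$. Insert the two families above in the right side of (15). By Theorem 4,
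$$f_L(x_0,\ x_0+2m)\ge0,\qquad f_L(x_0+2s,\ x_0+2s-2m)\ge0\qquad(L\ge0).$$
These two points are the exits of the rectangle
$$\Pi=[x_0,\ x_0+2s]\times[x_0+2s-2m,\ x_0+2m].$$
By (10), $f_L$ satisfies (11). On $\Pi$ we have $|y-x|\le2m$, so $f_0(x,y)=\delta_{x,y}$. Lemma A gives $f_L\ge0$ throughout $\Pi$.

It remains to show that $(\alpha,\alpha+N-M)\in\Pi$. The rectangle has centre $(c,c)$, where $c=x_0+s$, and half-sides $s$ and $2m-s$. We have $|c-\frac32s|=\kappa/6\le\frac13$. The hypotheses say that
$$|\alpha-\tfrac32s|\le s+\tfrac12,\qquad|\alpha+N-M-\tfrac32s|\le2m-s+\tfrac12.$$
Hence $|\alpha-c|\le s+\frac56$ and $|\alpha+N-M-c|\le2m-s+\frac56$. Since $\alpha-c$ is an integer, the terms $\frac56$ can be dropped. So the point lies in $\Pi$. ∎

Identity (15) applies equally to other known cases. Any family that is nonnegative for all $N,M$ with $N-M$ fixed yields nonnegative families for every multiple of its $K$. The full conjecture is not settled here.
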